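# A complete intersection theorem for matchings in large complete graphs and hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamat and Misra proved that the largest intersecting families of $r$-edge matchings in $K_{2n}$, $r<n$, are the stars. We determine the largest $t$-intersecting families of $r$-edge matchings in $K_N$ for all $1\le t\le r\le N/2$, once $N$ exceeds an absolute constant. They are Frankl families. We also prove stability with the best possible constant $1-e^{-1/2}$. The proof applies equally to complete uniform hypergraphs and complete multipartite hypergraphs. It settles conjectures of Meagher–Moura and Godsil–Meagher in all but finitely many cases.

## 1. Introduction

### Setting

Let $V=V_1\sqcup\dots\sqcup V_q$, and let $u_1,\dots,u_q$ be positive integers with $u=\sum_l u_l\ge2$. The *complete hypergraph* $H$ of this type has as edges all subsets of $V$ with exactly $u_l$ vertices in each $V_l$. The main example is the complete graph $K_N$, where $q=1$ and $u_1=2$. Put
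$$N=|V|,\qquad \nu=\min_l\lfloor |V_l|/u_l\rfloor .$$
An *$r$-matching* is a set of $r$ pairwise disjoint edges, so $\nu$ is the largest size of a matching.

Fix $1\le t\le r\le\nu$. A family of $r$-matchings is *$t$-intersecting* if any two members share at least $t$ edges. Call a pair of integers $(\tau,i)$ *admissible* if
$$\tau\ge1,\qquad i\ge0,\qquad \tau+i\le r,\qquad \tau+2i\le\nu .$$
For admissible $(t,i)$ and a $(t+2i)$-matching $Z$, the *Frankl family*
$$\mathcal B(Z)=\{M \text{ an $r$-matching}:\ |M\cap Z|\ge t+i\}$$
is $t$-intersecting. For $i=0$ it is a *$t$-star*.

For $a\le r$, the number of edges disjoint from a given $a$-matching, and the number of $r$-matchings containing it, are respectively
$$E_a=\prod_l\binom{|V_l|-au_l}{u_l},\qquad m_a=\frac{E_aE_{a+1}\cdots E_{r-1}}{(r-a)!}.$$
Set $m_a=0$ for $a>r$. By inclusion–exclusion, $\mathcal B(Z)$ has size
$$f_i=\sum_{b=t+i}^{t+2i}(-1)^{b-t-i}\binom{b-1}{t+i-1}\binom{t+2i}{b}m_b .$$
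Let $f$ be the maximum of $f_i$ over admissible $(t,i)$.

### Previous results

**Complete graphs.** For $K_{2n}$ and $t=1$, the stars are the only largest families. This is due to Kamat and Misra [KM] for $r<n$, and to Meagher and Moura [MM] for $r=n$.

For $r=n$, Godsil and Meagher [GM] conjectured that $t$-stars are largest whenever $2n\ge3t+2$. (This is also claimed in the preprint [M], but later work, including [FMS], lists it as a conjecture.) It is known for $t=2$ [FMS, CDFL], and Lindzey [L2] proved it for $n\ge n_0(t)$. For $t=1$ and $r=n$, Lindzey [L1] proved stability with constant $1-e^{-1/2}$.

**Hypergraphs.** For perfect matchings of complete uniform hypergraphs, that is, uniform set partitions, Meagher and Moura [MM] conjectured that the maximum is always $f$. This would be the analogue of the Ahlswede–Khachatrian theorem [AK]. Dyck and Meagher [DM] showed that $t$-stars of $r$-matchings are largest when $N\ge N_0(u,r,t)$. Further ranges in which $t$-stars are largest come from Kupavskii's results on partitions and hereditary families [K1, K2] and, for multipartite hypergraphs, from Zhao, Feng, Wang and Zhang [ZFWZ].

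**Permutations.** To my knowledge, the only setting previously solved for all $t$ is $H=K_{n,n}$ with $r=n\ge n_0$. Following [EFP, KZ, KLMS, K3, S], Keller, Kupavskii, Lifshitz and Sheinfeld [KKLS] proved that the maximum there is $f$, with stability constant $1-e^{-1}$.

### New results

Put $\kappa=1$ if $H$ is a complete bipartite graph, and $\kappa=1/2$ otherwise.

**Theorem 1.** *For every $\eta>0$ there is $N_0=N_0(\eta)$ with the following property. Let $H$ be a complete hypergraph on $N\ge N_0$ vertices, and let $1\le t\le r\le\nu$. Every $t$-intersecting family $\mathcal F$ of $r$-matchings with*
$$|\mathcal F|\ge(1-e^{-\kappa}+\eta)f$$
*is contained in a Frankl family.*

*In particular, if $N$ is at least the absolute constant $N_0(1/3)$, then every $t$-intersecting family has size at most $f$, with equality only for Frankl families.*

The threshold is independent of $r$, $t$ and the type of $H$. Thus the Meagher–Moura conjecture holds in all but finitely many cases. The main theorem of [KKLS] is a special case, and we do not use it. For complete graphs the stability constant is optimal (Section 5), and we obtain the exact range in which stars are largest.

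**Corollary 2.** *Let $H=K_N$ with $N$ larger than an absolute constant. Let $t<r\le N/2$ and $2t+4\le N$, and put*
$$\rho=\frac{r-t}{\binom{N-2t}{2}}\left(t+2-\frac{(t+1)(r-t-1)}{\binom{N-2t-2}{2}}\right).$$
*The $t$-stars are largest $t$-intersecting families if and only if $\rho\le1$. If $\rho<1$, they are the only largest ones. In particular, the Godsil–Meagher conjecture holds for all $t$ once $n$ exceeds an absolute constant.*

We do not compute $N_0$ or settle the finitely many cases below it.

### Method

Put $d=r-t$. A family is $t$-intersecting exactly when $|M\triangle M'|\le2d$ for all its members. Also,
$$\mathcal B(Z)=\{M:\ |M\triangle Z|\le d\}.$$
So we are solving a diameter problem, as in Kleitman's theorem [Kl], and the Frankl families are Hamming balls.

We extract spread subfamilies and find disjoint sets in them, as in the spread approximation method of Kupavskii and Zakharov [KZ] and its refinements [K3, KKLS]. In [KKLS] a permutation is encoded by its deviation from the identity. Here we consider deviations $M\triangle X$ from arbitrary centres $X$, and measure distances from the centre of a spread subfamily of largest radius. This one extremal choice takes the place of iterated approximation and peeling.

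The external tool is the spread lemma. A nonempty family $\mathcal U$ of sets is *$L$-spread* if every set $S$ is contained in at most $L^{-|S|}|\mathcal U|$ of its members.

**Spread lemma** ([ALWZ], in the sharpened form of [T]; see also [KZ]). *There is an absolute constant $C$ with the following property. Let $k\ge2$ and $L\ge C\log k$. Let $\mathcal U$ be an $L$-spread family of subsets of a finite set, each of size at most $k$. Then a uniformly random subset of the ground set contains a member of $\mathcal U$ with probability greater than $1/2$.*

## 2. Counting lemmas

Deleting the vertices of an $a$-matching $A$ leaves a complete hypergraph $H-A$ with matching number $\nu-a$. In particular, every matching extends to a $\nu$-matching. The bound $\binom nk\ge(n/k)^k$ gives $E_a\ge(\nu-a)^u$.

For $a\le r$, let $p_a=m_{a+1}/m_a$. This is the probability that a uniformly random $r$-matching containing $A$ contains a given edge of $H-A$. We have $p_r=0$ and
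$$p_a=\frac{r-a}{E_a}\le\frac1{\nu-a}\qquad(a<r).\tag{1}$$
For $0\le s\le\nu-a$, the probability that this random matching contains no edge of a given $s$-matching of $H-A$ is
$$\pi_a(s)=\sum_{l\ge0}(-1)^l\binom sl\frac{m_{a+l}}{m_a}.\tag{2}$$
It is non-increasing in $s$.

Call the parameters *degenerate* if $t\ge\nu-1$, or if $t=\nu-2$, $r=\nu$ and $E_{\nu-1}=1$.

**Lemma 3.**

(a) *A nonempty $(\nu-1)$-intersecting family of $\nu$-matchings has $\nu-1$ edges common to all its members.*

(b) *For degenerate parameters, every $t$-intersecting family lies in a $t$-star.*

*Proof.* (a) We may assume there are distinct members $T\cup\{g\}$ and $T\cup\{g'\}$ with $|T|=\nu-1$. The edges $g,g'$ share a vertex, since there is no $(\nu+1)$-matching. A member missing an edge of $T$ would have to contain both $g$ and $g'$, which is impossible.

(b) The case $t=r$ is trivial, and the case $t=\nu-1$, $r=\nu$ is (a). In the remaining case, $E_{\nu-1}=1$ forces $|V_l|=\nu u_l$ for all $l$, so the members are perfect matchings.

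Fix a member $M_0$. For any other member $M$, the set $D(M)=M_0\setminus M$ consists of two edges. Each edge of $M\setminus M_0$ meets exactly these two edges of $M_0$. If $D(M)\ne D(M')$, it follows that
$$M\cap M'=M_0\setminus(D(M)\cup D(M')),$$
which has at most $\nu-3<t$ edges. So all the sets $D(M)$ coincide, and the family lies in a $t$-star. ∎

**Lemma 4.** *Suppose the parameters are nondegenerate, $(t,i)$ is admissible, and $a=t+i$. Then $\pi_a(s)\ge1/3$ for all $s\le\nu-a$. If $H$ is not a complete bipartite graph, then $\pi_a(s)\ge1/2$.*

*Proof.* We may assume $a<r$. Put $\mu=\nu-a$. A uniform $(r-a)$-matching of $H-A$ can be sampled as a random subset of a uniform $\mu$-matching $Q$ of $H-A$. So it suffices to bound the probability that $Q$ contains an edge of a fixed matching $\{g_1,\dots,g_\mu\}$.

The union bound gives $\mu^2/E_a$. If $\mu=1$, then $r=\nu$ and $i\le1$, so nondegeneracy gives $E_a\ge2$ and the bound is at most $1/2$. Now let $\mu\ge2$. The bound is again at most $1/2$ if $u\ge3$ or $H-A=K_{2\mu+1}$.

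If $H-A=K_{2\mu}$, the probability is at most
$$\Pr(g_1\in Q)+\sum_{l=2}^\mu\Pr(g_l\in Q,\ g_1\notin Q)
=\frac{\mu}{2\mu-1}-\frac{\mu-1}{(2\mu-1)(2\mu-3)}\le\frac12 .$$

Finally, let $H-A=K_{\mu,n}$ with $n\ge\mu\ge2$. Then $Q$ is the restriction of a uniform permutation of $n$ points. It avoids all the $g_l$ with probability at least the proportion of derangements in $S_n$, which is at least $1/3$. ∎

For admissible $(\tau,i)$, define
$$w(\tau,i)=\binom{\tau+2i}{i}m_{\tau+i},\qquad W_\tau=\max_i w(\tau,i),\qquad W=W_t .$$
At most $w(\tau,i)$ of the $r$-matchings contain at least $\tau+i$ edges of a given $(\tau+2i)$-matching. The number containing exactly $\tau+i$ of its edges is $\pi_{\tau+i}(i)\,w(\tau,i)$. Hence, for nondegenerate parameters,
$$W/3\le f\le W.\tag{3}$$
For admissible $(t,b)$ with $b\ge1$, we also have
$$\frac{w(t,b)}{w(t,b-1)}=\frac{(t+2b)(t+2b-1)}{b(t+b)}\,p_{t+b-1}.\tag{4}$$

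**Lemma 5.** *Let $\lambda=\sqrt{\nu/2}$, and let $(t+h,i)$ be admissible with $h\ge1$. Unless $h=1$ and $t+1+2i=\nu$, we have*
$$w(t+h,i)\le\lambda^{-h/3}W .$$

*Proof.* Note that $\nu\ge2$, so $\lambda\ge1$. Let $(\tau,i)$ be any admissible pair with $\tau\ge2$, and put $a=\tau+i$ and $x=\tau+2i$. Then $(\tau-1,i)$ is admissible. By (1) and $\nu-a\ge i$,
$$\frac{w(\tau-1,i)}{w(\tau,i)}=\frac{a}{x\,p_{a-1}}\ge\frac{a(\nu-a+1)}{x}\ge1.\tag{5}$$
If $x<\nu$, then $(\tau-1,i+1)$ is admissible too, and
$$\frac{w(\tau-1,i+1)}{w(\tau,i)}=\frac{x+1}{i+1}.$$
The product of these two ratios is at least $a(\nu-a+1)/(i+1)$. This is at least $\nu/2$, because both $a$ and $\nu-a+1$ are at least $i+1$, and one of them is at least $\nu/2$. Therefore
$$w(\tau,i)\le W_{\tau-1}/\lambda\qquad\text{whenever }\tau+2i<\nu.\tag{6}$$
This proves the case $h=1$.

Inequality (5) gives $W_\tau\le W_{\tau-1}$. Applying (5) and then (6) gives $W_\tau\le W_{\tau-2}/\lambda$ for $\tau\ge3$. So $W_{t+h}\le\lambda^{-\lfloor h/2\rfloor}W$, and $\lfloor h/2\rfloor\ge h/3$ for $h\ge2$. ∎

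## 3. Approximation by one Frankl family

**Proposition 6.** *If $\nu$ exceeds an absolute constant, then for every $t$-intersecting family $\mathcal F$ there is a Frankl family $\mathcal B$ with*
$$|\mathcal F\setminus\mathcal B|=O(\nu^{-1/6}\log^3\nu)\,W .$$
*The implied constant is absolute.*

*Proof.* Put $L=\max\{32,\,2C\log(2\nu)\}$. A *cloud* is a nonempty subfamily $\mathcal G\subseteq\mathcal F$, together with a set of edges $X$ and an integer $k$, such that
$$\{M\triangle X:\ M\in\mathcal G\}$$
is an $L$-spread family of $k$-sets. We call $X$ the *centre*, $k$ the *radius*, and $h=d-k$ the *defect*. Every singleton $\{M\}\subseteq\mathcal F$ is a cloud with centre $M$ and radius $0$.

Each edge of $X$ is missing from at most a $1/L$ fraction of $\mathcal G$, so any two edges of $X$ lie in a common member. Thus $X$ is a matching, and $k\le2\nu$.

**Step 1. Any two clouds, possibly equal, with centres $X,X'$ and defects $h,h'$ satisfy**
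$$|X\triangle X'|\le\tfrac43(h+h').\tag{7}$$

Let the clouds be $\mathcal G,\mathcal G'$, with radii $k,k'$, and let $T=X\triangle X'$. Over the sets $U=M\triangle X$ with $M\in\mathcal G$, the average of $|U\cap T|$ is at most $|T|/L$. So at least half of these sets satisfy $|U\cap T|\le2|T|/L$, and those that do form an $(L/2)$-spread family. The same holds for the sets $U'=M'\triangle X'$ with $M'\in\mathcal G'$.

Apply the spread lemma to the first family with a uniformly random set of edges, and to the second family with its complement. Both applications succeed simultaneously with positive probability. We obtain disjoint sets $U,U'$, each meeting $T$ in at most $2|T|/L$ elements. Since $M\triangle M'=U\triangle U'\triangle T$,
$$2d\ge|M\triangle M'|\ge k+k'+|T|-\frac{8|T|}{L}\ge k+k'+\frac34|T| .$$
This is (7). Taking the two clouds equal shows that every defect is nonnegative.

**Step 2. The size of a cloud.**

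For $M\in\mathcal G$, we have $k=r+|X|-2|M\cap X|$. Hence $i=|X\setminus M|$ does not depend on $M$. From $k=(r-|M\cap X|)+i$ we get
$$|M\cap X|=t+h+i,\qquad |X|=t+h+2i .$$
So $(t+h,i)$ is admissible and $|\mathcal G|\le w(t+h,i)$.

Call a cloud *major* if $h=0$, or if $h=1$ and $|X|=\nu$. By Lemma 5, every other cloud satisfies
$$h\ge1\qquad\text{and}\qquad|\mathcal G|\le\lambda^{-h/3}W.\tag{8}$$

**Step 3. All major clouds lie in one Frankl family $\mathcal B$.**

Suppose some cloud has defect $0$, and let $Z$ be its centre. By Step 2, $\mathcal B(Z)$ is a Frankl family. Any major cloud has $h\in\{0,1\}$, so (7) and integrality give $|X\triangle Z|\le h$. Its members therefore satisfy $|M\triangle Z|\le k+h=d$, and lie in $\mathcal B(Z)$.

Suppose instead that major clouds exist and all have defect $1$. Their centres are $\nu$-matchings, and by (7) any two have symmetric difference of size at most $2$. By Lemma 3(a), the centres contain a common matching $Z$ of size $\nu-1=t+2i$. Here $(t,i)$ is admissible because $(t+1,i)$ is. Every member of a major cloud satisfies $|M\triangle Z|\le(d-1)+1=d$, so again it lies in $\mathcal B(Z)$.

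If there are no major clouds, take any Frankl family.

**Step 4. The remainder $\mathcal R=\mathcal F\setminus\mathcal B$ is small.**

Assume $\mathcal R\ne\emptyset$. Among all clouds contained in $\mathcal R$, choose one of least defect $h^*$, and let $X^*$ be its centre. Put
$$\mathcal R_\ell=\{M\in\mathcal R:\ |M\triangle X^*|=\ell\}.$$
For each nonempty $\mathcal R_\ell$, choose an inclusion-maximal set of edges $T$ such that
$$\mathcal G=\{M\in\mathcal R_\ell:\ T\subseteq M\triangle X^*\}$$
has size at least $L^{-|T|}|\mathcal R_\ell|$. Such a set exists because $T=\emptyset$ satisfies the inequality.

Put $X=X^*\triangle T$. For $M\in\mathcal G$ we have $M\triangle X=(M\triangle X^*)\setminus T$. By the maximality of $T$, these sets form an $L$-spread family. So $\mathcal G$ is a cloud with centre $X$ and radius $\ell-|T|$. Let $h$ be its defect.

This cloud lies in $\mathcal R$, so it is not major, and $h\ge h^*$. By (7), $|T|\le\frac43(h+h^*)\le3h$. By (8),
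$$|\mathcal R_\ell|\le L^{|T|}|\mathcal G|\le\theta^hW,\qquad\text{where }\theta=L^3\lambda^{-1/3}=O(\nu^{-1/6}\log^3\nu).$$
Since $\ell=d-h+|T|$ and $0\le|T|\le3h$, each $h\ge1$ arises from at most $3h+1$ values of $\ell$. For large $\nu$ we have $\theta\le1/2$, and so
$$|\mathcal R|\le W\sum_{h\ge1}(3h+1)\theta^h=O(\theta)\,W .\qquad∎$$

## 4. The effect of one matching outside a Frankl family

**Lemma 7.** *Fix $\delta>0$, and consider a sequence of nondegenerate parameters with $\nu\to\infty$. In each instance, let $\mathcal B=\mathcal B(Z)$ be a Frankl family with $|Z|=t+2i$ and $w(t,i)\ge\delta W$, and let $M'$ be an $r$-matching outside $\mathcal B$. Then at least $(e^{-\kappa}-o(1))|\mathcal B|$ members $M$ of $\mathcal B$ satisfy $|M\cap M'|<t$.*

*Proof.* Write
$$x=t+2i,\qquad a=t+i,\qquad \mu=\nu-a,\qquad p=p_a,\qquad \pi=\pi_a .$$
Then $i\le\mu$, and $\mu p\le1$ by (1).

It suffices to show that every subsequence has a further subsequence on which the conclusion holds. We may therefore assume that $\kappa$ is constant, that $i=0$ throughout or $i\ge1$ throughout, and that the quantities considered below have limits in $[0,\infty]$.

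**Step 1. The size of $i$.** If $i\ge1$, then (1) and (4) give
$$\delta\le\frac{w(t,i)}{w(t,i-1)}\le\frac{2x}{i(\mu+1)}.$$
Thus $i^2\le i\mu=O(x)$ and $\nu\le x+\mu=O(x)$, so $x\to\infty$. Whether or not $i=0$, we conclude that
$$i^2/x=O(1),\qquad i/x\to0.\tag{9}$$

**Step 2. Reduction to one inequality.** Let $\mathcal S=\{M\in\mathcal B:|M\cap Z|=a\}$. By Lemma 4, $|\mathcal S|=\pi(i)w(t,i)\ge w(t,i)/3$. If $i=0$, then $\mathcal S=\mathcal B$. Otherwise $a\ge x/2\to\infty$, and
$$|\mathcal B\setminus\mathcal S|\le\binom x{i-1}m_{a+1}=\frac{ip}{a+1}\,w(t,i)=o(|\mathcal S|).$$

It therefore suffices to consider a uniformly random $M\in\mathcal S$. The set $D=Z\setminus M$ is a uniform $i$-subset of $Z$. Given $D$, the matching $M$ is uniform among those that contain $A=Z\setminus D$ and no edge of $D$.

Since $M'\notin\mathcal B$, we can write $|M'\cap Z|=a-1-z$ with $z\ge0$. Then
$$|M\cap M'|=t-1-z+Y,\qquad\text{where }Y=|D\setminus M'|+|(M\cap M')\setminus Z| .$$
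We must show that $\Pr(Y\le z)\ge e^{-\kappa}-o(1)$.

The edges of $M\setminus Z$ lie in $H-A$, where $M'$ has at most $\mu$ edges. Given $D$, each of these lies in $M$ with probability at most $p/\pi(i)\le3p$. Also $|Z\setminus M'|=i+1+z$. Hence
$$\mathbb E Y\le\frac{i(i+1+z)}x+3 .$$
If $z\to\infty$, then $\mathbb EY=o(z)$ by (9), and Markov's inequality finishes the proof.

So assume $z$ is bounded. By (9),
$$\Pr(D\subseteq M')=\prod_{l=0}^{i-1}\Big(1-\frac{i+1+z}{x-l}\Big)=\exp\big(-i^2/x+o(1)\big).$$
If $D\subseteq M'$, then the edges of $M'$ in $H-A$ form a matching of size at most $\mu$ that contains $D$. For such $D$ we get $\Pr(Y=0\mid D)\ge\pi(\mu)/\pi(i)$. It remains to prove
$$e^{-i^2/x}\,\frac{\pi(\mu)}{\pi(i)}\ge e^{-\kappa}-o(1).\tag{10}$$

**Step 3. Proof of (10) when $\lim p>0$.** Here $a<r$ and $i\le\mu\le1/p=O(1)$. So $x=\nu-O(1)$ and $i^2/x\to0$.

If $\mu\ge i+2$, then $(t,i+1)$ is admissible, and (4) gives $w(t,i+1)/w(t,i)\to\infty$. This contradicts $w(t,i)\ge\delta W$. If $\mu=i$, then (10) is immediate.

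Let $\mu=i+1$. Then $\mu\ge2$, since otherwise $t=\nu-1$. In the experiment defining $\pi$, the difference $\pi(\mu-1)-\pi(\mu)$ is the probability of containing one specified edge of a $\mu$-matching and none of its other edges. The $\mu$ events of this kind are disjoint, so
$$\mu\big(\pi(\mu-1)-\pi(\mu)\big)\le1-\pi(\mu).$$
Consequently
$$\frac{\pi(i)}{\pi(\mu)}\le1+\frac{1-\pi(\mu)}{2\pi(\mu)} .$$
By Lemma 4, this is at most $2<e$ when $\kappa=1$, and at most $3/2<e^{1/2}$ when $\kappa=1/2$. This proves (10).

**Step 4. Proof of (10) when $p\to0$.** Put
$$\alpha=\lim i^2/x,\qquad\beta=\lim ip,\qquad\gamma=\lim\mu p .$$
Then $\beta\le\gamma\le1$. We first claim that
$$\pi(i)\to e^{-\beta},\qquad\pi(\mu)\to e^{-\gamma},\qquad\gamma\le\kappa.\tag{11}$$
If $\gamma=0$, this follows from the union bound $\pi(s)\ge1-sp$.

Suppose $\gamma>0$. Then $\mu\to\infty$. Since $\mu p\le(r-a)/\mu^{u-1}$ and $r-a\le\mu$, we have $u=2$ eventually, and $r-a\to\infty$. By the formula in (1), $p_{a+b}/p\to1$ for every fixed $b$. The $l$-th term of (2), when nonzero, has absolute value
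$$\frac1{l!}\prod_{b=0}^{l-1}(s-b)p_{a+b}\le\frac1{l!}.$$
For $s\in\{i,\mu\}$, this tends to $(\lim sp)^l/l!$. Dominated convergence gives the two limits in (11). If $\kappa=1/2$, then $H$ is a complete graph, and $\mu p\le\mu^2/\binom{2\mu}2\to1/2$. This proves (11).

Next we claim that $\alpha\le\beta$. Suppose $\alpha>\beta$. By Step 1, $x\to\infty$ and $i\to\infty$. For fixed $l\ge1$ we have $E_{a-l}\ge E_a\ge\mu^2\ge i^2$, so
$$p_{a-l}\le\frac{r-a+l}{E_a}\le p+\frac l{i^2}.$$
By (4) and (9),
$$\frac{w(t,i-l+1)}{w(t,i-l)}=(1+o(1))\frac xi\,p_{a-l}\le\frac\beta\alpha+o(1).$$
Multiplying over $l=1,\dots,J$ gives
$$\delta\le \frac{w(t,i)}{w(t,i-J)}\le(\beta/\alpha)^J+o(1)$$
for every fixed $J$. This is false for large $J$, so $\alpha\le\beta$.

The left side of (10) therefore tends to $e^{-\alpha+\beta-\gamma}\ge e^{-\kappa}$. ∎

## 5. Proofs of the main results

### Proof of Theorem 1

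Suppose the theorem fails for some $\eta>0$. Then there is a sequence of instances with $N\to\infty$, and $t$-intersecting families $\mathcal F$ contained in no Frankl family, such that
$$|\mathcal F|\ge(1-e^{-\kappa}+\eta)f>f/3 .$$
Clearly $t<r$, and by Lemma 3(b) the parameters are nondegenerate.

Suppose first that $\nu$ is bounded along a subsequence. Fix $M_0\in\mathcal F$. For each $t$-subset $T$ of $M_0$, choose $M_T\in\mathcal F$ not containing $T$. Every member of $\mathcal F$ contains some such $T$, and hence also an edge of $M_T\setminus T$. Since $m_t=f_0\le f$,
$$|\mathcal F|\le\binom rt r\,m_{t+1}\le\frac{2^\nu\nu^2}{E_t}\,f .$$
As $t\le\nu-2$, the numbers $n_l=|V_l|-tu_l$ satisfy $n_l\ge2|V_l|/\nu\ge2u_l$. Therefore
$$E_t=\prod_l\binom{n_l}{u_l}\ge\prod_l n_l\ge\sum_l n_l\ge\frac{2N}\nu\to\infty .$$
This gives $|\mathcal F|=o(f)$, a contradiction.

Hence $\nu\to\infty$. By Proposition 6 and (3), there is a Frankl family $\mathcal B=\mathcal B(Z)$, with $|Z|=t+2i$, such that $|\mathcal F\setminus\mathcal B|=o(f)$. Eventually
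$$w(t,i)\ge|\mathcal B|\ge f/3-o(f)\ge W/10 .$$
Choose $M'\in\mathcal F\setminus\mathcal B$. Every member of $\mathcal F$ shares at least $t$ edges with $M'$, so Lemma 7 gives
$$|\mathcal F|\le(1-e^{-\kappa}+o(1))|\mathcal B|+o(f)\le(1-e^{-\kappa}+o(1))f .$$
This contradiction proves the first assertion. The second follows because $1/3<e^{-\kappa}$. ∎

### Proof of Corollary 2

We have $f_0=m_t$ and $f_1=(t+2)m_{t+1}-(t+1)m_{t+2}$. Thus
$$f_1/f_0=p_t\big(t+2-(t+1)p_{t+1}\big)=\rho .$$
By Theorem 1, it suffices to show that, for large $N$, the inequality $\rho\le1$ implies $f_i<f_0$ for every admissible $(t,i)$ with $i\ge2$.

For such $i$ we have $\nu-t\ge2i\ge4$, so $p_{t+1}\le1/3$. Then $\rho\le1$ gives
$$(t+2)p_t\le\frac1{1-p_{t+1}}\le\frac32 .$$
Since $p_t\ge1/\binom{N-2t}2$, this forces $N-2t\to\infty$ as $N\to\infty$, uniformly in the other parameters. Hence $p_t,p_{t+1}\to0$ and $tp_t\le1+o(1)$. We use the bound
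$$\frac{f_i}{f_0}\le\frac{w(t,i)}{m_t}\le\frac{(t+2i)^i}{i!}\,p_tp_{t+1}\cdots p_{t+i-1}.\tag{12}$$

For $0\le b<i$ we have $N-2t-2b\ge(N-2t)/2+2$, and so $p_{t+b}\le4p_t$. Also $(t+2i)p_t\le3/2+(\nu-t)p_t\le5/2$. Thus the right side of (12) is at most $10^i/i!$, which is less than $1$ for $i\ge30$.

For $2\le i<30$, we have $p_{t+b}\le(1+o(1))p_t$ and $(t+2i)p_t\le1+o(1)$. The right side of (12) is then at most $1/i!+o(1)<1$. This proves the assertions about $\rho$.

Finally, let $N=2n$, $r=n$ and $d=n-t\ge3$. Then $p_t=1/(2d-1)$ and $p_{t+1}=1/(2d-3)$, so
$$\rho<1\iff t<2d-2+\frac1{d-2}.$$
The condition $2n\ge3t+2$ is the same as $t\le2d-2$, and for large $n$ it implies $d\ge3$. It therefore gives $\rho<1$. ∎

### Sharpness of the stability constant

The usual Hilton–Milner construction shows that $1-e^{-1/2}$ cannot be lowered, even in the setting of Kamat and Misra. Take $H=K_{2n}$, $r=n-1$ and $t=1$, so that $f=m_1$ by [KM]. Let $M'\cup\{g\}$ be a perfect matching with $g\notin M'$, and put
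$$\mathcal F=\{M'\}\cup\{M:\ g\in M,\ M\cap M'\ne\emptyset\}.$$
This family is intersecting and, for large $n$, lies in no star. Since $(n-1)p_1\to1/2$, the computation of (11) gives
$$|\mathcal F|=1+(1-\pi_1(n-1))m_1=(1-e^{-1/2}+o(1))f .$$
When $t=1$ and $i\ge1$, we have $i/(t+2i)\ge1/3$. Step 1 of Lemma 7 then shows that these Frankl families have size $o(f)$. So $\mathcal F$ lies in no Frankl family.

For complete bipartite graphs, the optimality of $1-e^{-1}$ is due to Ellis [E].
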